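\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}
\newtheorem{conj}{Conjecture}
\numberwithin{equation}{section}
\newcommand{\n}{{\boldsymbol n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\fr}{\mathfrak}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\vol}{\operatorname{vol}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Secondary terms in twisted mixed moments]{Unconditional secondary terms in twisted mixed moments of the Riemann zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming a consequence of the $abc$ conjecture, Pliego evaluated the mean of $\zeta(1/2-bit)\zeta(1/2-cit)$ against a Dirichlet polynomial of length $t^\theta$ at $1/2+ait$, and found a secondary term. We remove the hypothesis for $\theta<1/a+\max(0,1-\sqrt{8/a})/b$ and, in the formula with a secondary term for $a=2$, for all $\theta<1$. The first range is asymptotically as large as it can be without new Diophantine input: for $a\ge16$, passing $1/a+1/b$ would give polynomial bounds for Pillai's equation. We also replace the leading error term by an optimal one, and sharpen the conditional formula.
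\end{abstract}
\maketitle

\section{Introduction}
The second and fourth moments of the Riemann zeta function are known asymptotically \cite[Chapter VII]{Tit}, and their twists by Dirichlet polynomials have been studied at length (see for instance \cite{BCH,BCR}). Main terms involving a smaller power of the length of the average are seldom seen, one example being the cubic moment of quadratic Dirichlet $L$-functions \cite{DW}. Pliego \cite{Pli2}, following his work \cite{Pli1} on mixed moments, found a family of such terms in
$$M(T)=\int_0^T\sum_{n\le(at/2\pi)^\theta}n^{-1/2-ait}\,\zeta(1/2-bit)\zeta(1/2-cit)\,dt.$$
Here and throughout, $a,b,c$ are integers and
$$2\le a<c\le b,\qquad (a,b,c)=1,\qquad 0<\theta<1.$$
His result rests on the following consequence of the $abc$ conjecture.

\begin{conj}\label{conj}
If $n,x,y\in\mathbb N$ and $n^a\ne x^by^c$, then $|n^a-x^by^c|\gg n^{a-1-\eps}(xy)^{-1}$.
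\end{conj}

Let $\sigma$ be the sum of $(nxy)^{-1/2}$ over the solutions of $n^a=x^by^c$. If $a$ divides $b$ or $c$, write $\{r,s\}=\{b,c\}$ with $a\mid r$ and put
$$C=\frac{4ar}{(r-a)(2r-\theta r+\theta a)}\,\zeta\Big(\frac a2+\frac{as}{2r}\Big)\Big(\frac{2\pi}a\Big)^{\theta(1/2-a/2r)}.$$
Otherwise terms containing $C$ are to be omitted. For $c<b$ and $\theta<c/2a$, \cite[Theorem 1.1]{Pli2} asserts under Conjecture \ref{conj} that
\begin{equation}\label{pli}
M(T)=\sigma T-CT^{1-\theta(1/2-a/2r)}+O\big(T^{1-\theta/2}+T^{1/2+\theta/2}+T^{\theta/2+3a\theta/2c+\eps}\big).
\end{equation}
Without the conjecture, \cite[Lemma 3.1]{Pli2} has $T^{1-1/2a+1/2c}$ in place of the last term, and so reaches the precision $T^{1-\theta/2}$ for $\theta\le1/a-1/c$. We know of no later improvement.

Our formulae have the main term
$$\cM(T)=\sigma T-CT^{1-\theta(1/2-a/2r)}+T^{1-\theta/2}H(\log T),$$
where $H$ is the polynomial defined in (\ref{H}). It has degree two if $a=2$ and $bc$ is odd. It is a non-zero constant if $a=2$ and $bc$ is even, or if $a\ge3$ divides one of $2b,2c,b+c$ but neither $b$ nor $c$. In all other cases it is zero. When $a\ge3$ divides $b$ or $c$ we put
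$$\varrho=\min\Big(\frac{a-2}{2s},\frac{3a}{2r}\Big),$$
and otherwise $\varrho$ is a sufficiently small positive constant depending on $a,b,c$. Finally, let
$$\Theta=\frac1a+\frac1b\max\Big(0,1-\sqrt{8/a}\Big).$$

\begin{thm}\label{main}
The formula
\begin{equation}\label{formula}
M(T)=\cM(T)+O\big(T^{1-\theta(1/2+\varrho)+\eps}+T^{1/2+\eps}+T^{\omega+\eps}\big)
\end{equation}
holds unconditionally with each of the following values of $\omega$:
\begin{enumerate}
\item[(i)] $\omega=(a-1/2)\theta$;
\item[(ii)] $\omega=1-\Theta/2$, if $a\ge8$ and either $\theta\le1/4$ or $c\ge2a$;
\item[(iii)] $\omega=1/2+\theta/2$, if $a=2$ and $bc$ is even.
\end{enumerate}
In particular, whenever $\theta<\Theta$ there is $\delta>0$ such that $M(T)=\cM(T)+O(T^{1-\theta/2-\delta})$.
\end{thm}

Part (iii) removes the conjecture from the formula with a secondary term for $a=2$ and every $\theta<1$, at the cost of a factor $T^\eps$ in the middle error term of (\ref{pli}). For $c=a+1$ and $b=a+2$, say, the unconditional range of $\theta$ grows from about $1/a^2$ to about $2/a$. The theorem also shows that (\ref{pli}) needs a factor $(\log T)^2$ when $a=2$ and $bc$ is odd; this factor does appear in \cite[Proposition 1]{Pli2}.

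Under Pliego's hypothesis we can drop both the restriction $\theta<c/2a$ and the term $T^{1/2+\theta/2}$.

\begin{thm}\label{cond}
Under Conjecture \ref{conj}, formula (\ref{formula}) holds for all $0<\theta<1$ with
$$\omega=\Big(\frac12+\frac{3a}{2c}\Big)\min\Big(\theta,\frac c{a+c}\Big).$$
\end{thm}

We next consider the true size of the error when there is a secondary term. For $a=2$ and $\theta<1/2$, the error in (\ref{pli}) has exact order $T^{1-\theta/2}$, since $H\neq0$. For larger $a$ the first error term in (\ref{formula}) is optimal.

\begin{thm}\label{sharp}
Suppose that $a\ge3$ divides $b$ or $c$, and that Theorem \ref{main} or \ref{cond} supplies an $\omega$ with $\max(1/2,\omega)<1-\theta(1/2+\varrho)$. Then $M(T)-\cM(T)=\Omega(T^{1-\theta(1/2+\varrho)-\eps})$.
\end{thm}

One would most like to have (\ref{pli}) unconditionally for all $a$ and $\theta$. We do not prove this, and our last theorem shows what it would entail.

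\begin{thm}\label{conv}
Let $0<\psi\le\theta$. Suppose either that $\psi\le\theta(1-a/c)$, or that $\theta\le1/4$ and $\psi\le1/8$. If $M(T)-\cM(T)\ll T^{1-\psi/2+\eps}$, then
$$|n^a-x^by^c|\gg n^a(nxy)^{-1/\psi-\eps}\qquad\text{whenever }n^a\ne x^by^c.$$
\end{thm}

If $\psi>1/a+1/b$, it follows that the solutions of $n^a-x^by^c=k\ne0$ satisfy $n\ll(y|k|)^{A}$ for some constant $A$. For $y=1$ and $(a,b)=1$ this is a polynomial bound for Pillai's equation, the analogue of the weak Hall conjecture. By comparison, the recent bound of Pasten \cite{Pas} for the gap between a square and a cube is a power of a logarithm. Such a $\psi$ is supplied by (\ref{pli}) when $a\ge16$ and $1/a+1/b<\theta\le1/4$, and also when $a\ge3$, $b>c\ge5a$ and $\theta=1/2$. So the number $\Theta$ is within a factor $1+O(a^{-1/2})$ of this barrier, and $a=2$ is the only value for which the whole range could be expected to avoid it.

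The preprint \cite{H10} appears to refer to a proof of the $abc$ conjecture by OpenAI. We have not seen such a proof, and nothing here depends on one. It would make Theorem \ref{cond} unconditional, and Theorems \ref{cond} and \ref{sharp} would still sharpen (\ref{pli}).

The division into diagonal and off-diagonal terms is that of \cite{Pli1,Pli2}, where the latter are bounded one at a time. We count them instead. Our first tool is the determinant method of Bombieri and Pila \cite{BP}, in the approximate form due to Heath-Brown \cite{HB} (see also \cite{AM,Hux}). In place of counting points on auxiliary varieties, we add to the determinant derivatives along the subgroup $n^a=x^by^c$ and use a zero estimate. This device is borrowed from transcendence theory \cite{Lau,Phi}. Our second tool bounds the number of solutions of $n^a-x^by^c=k$ by means of ideal classes, in the manner of Evertse and Silverman \cite{ES}.

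Section \ref{prelim} reduces the problem to a count. Sections \ref{det} and \ref{ideals} develop the two tools, and Section \ref{off} combines them. Section \ref{diag} treats the diagonal and completes the proofs of Theorems \ref{main}--\ref{sharp}. Theorem \ref{conv} is proved in Section \ref{converse}.

\emph{Notation}: Statements involving $\eps$ hold for every $\eps>0$, and its value may change from line to line. Implied constants may depend on $a,b,c,\theta,\eps$. An expression such as $a/2c$ means $a/(2c)$.

\section{Preliminary reductions}\label{prelim}
Let $T$ be large, and put $Q=(aT/2\pi)^\theta$ and $t_n=2\pi n^{1/\theta}/a$. For $\n=(n,x,y)\in\mathbb N^3$ write
$$P_\n=nxy,\qquad\lambda_\n=\log(x^by^c/n^a).$$
We call $\n$ \emph{diagonal} if $\lambda_\n=0$, and write $\cN$ for the set of triples with $0<|\lambda_\n|\le1/n$. For $\n\in\cN$ one has $|n-x^{b/a}y^{c/a}|<1$, so each pair $(x,y)$ belongs to at most two such triples. Define
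$$J_1(T)=\sum_{\substack{\lambda_\n=0\\n\le Q}}P_\n^{-1/2}(T-t_n),\qquad J_2(T)=\sum_{\substack{\n\in\cN\\n\le Q}}P_\n^{-1/2}\int_{t_n}^Te^{i\lambda_\n t}\,dt.$$
We shall use the elementary bound
\begin{equation}\label{elem}
\sum_{x^by^c\ll Q^a}(xy)^{-1/2}\ll Q^{a/2c+\eps}.
\end{equation}

\begin{lem}\label{reduce}
One has $M(T)=J_1(T)+J_2(T)+O(T^{1/2+\eps}+Q^{1/2+a/2c+\eps})$.
\end{lem}
\begin{proof}
Put $G(z)=\zeta(1/2+bz)\zeta(1/2+cz)$, $F_n(z)=n^{-1/2+az}G(z)$ and $\beta=1/2c+\eps$. Then $M(T)=\sum_{n\le Q}\int_{t_n}^TF_n(-it)\,dt$. The poles of $G$ are real, so Cauchy's theorem gives
$$M(T)=\sum_{n\le Q}\int_{t_n}^TF_n(\beta-it)\,dt+O\Big(T^\eps+\max_{0\le z\le\beta}|\Phi(z)|\Big),$$
where
$$\Phi(z)=\sum_{n\le Q}F_n(z-iT)-\sum_{\substack{n\le Q\\t_n>2\log T}}F_n(z-it_n).$$
In the rectangle $0\le\Re z\le\beta$, $|\Im z|\le\log T$, the function $\Phi$ is holomorphic and of size $T^{O(1)}$. On the right side it is $O(Q^{1/2+a\beta})$.

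On the left side the first sum is $O(T^{1/2+\eps})$. Indeed, $\zeta(1/2+it)$ and its partial sums of length $O(t)$ are $O(t^{1/6+\eps})$; see \cite[\S5.12]{Tit}. The second sum is also $O(T^{1/2+\eps})$, by Cauchy's inequality and the bound $\sum_j|\zeta(1/2+i\tau_j)|^4\ll T^{1+\eps}$ for points $\tau_j\ll T$ with spacing $\gg1$ \cite[Theorem 10.3]{Mon}. The maximum principle for $e^{z^2}\Phi(z)$ now shows that $\Phi$ contributes an acceptable error.

Next, $F_n(\beta-it)=\sum_{x,y}P_\n^{-1/2}e^{-\beta\lambda_\n}e^{i\lambda_\n t}$, and the sum of $P_\n^{-1/2}e^{-\beta\lambda_\n}$ over all triples with $n\le Q$ is $O(Q^{1/2+a\beta})$. After integration, this bounds the terms with $|\lambda_\n|>1$, and also the cost of replacing $e^{-\beta\lambda_\n}$ by $1$ in the others. If $1/n<|\lambda_\n|\le1$, then $|\lambda_\n|\gg(1+|n-x^{b/a}y^{c/a}|)/n$. Summing over $n$ and using (\ref{elem}), we see that these terms contribute $O(Q^{1/2+a/2c+\eps})$.
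\end{proof}

The diagonal has the generating function
\begin{equation}\label{Z}
Z(w)=\sum_{\lambda_\n=0}P_\n^{-1/2}n^{-w}=\prod_p\sum_{\substack{j,k\ge0\\a\mid bj+ck}}p^{-(j+k)/2-(w+1/2)(bj+ck)/a}.
\end{equation}
It converges absolutely for $\Re w>-1/4$, because $(bj+ck)/a\ge2$ in any term with $j+k=1$.

Call $\n$ \emph{reduced} if every prime dividing $P_\n$ occurs in the factorisation of the rational number $x^by^c/n^a$. Every triple is the coordinatewise product of a reduced triple and a diagonal one. Reduced triples with the same $\lambda_\n$ involve the same primes. Hence only $O(T^\eps)$ of them have a given value of $\lambda_\n$ and $P_\n\le T^{O(1)}$.

For $X,Y\ge1$ put $N=(X^bY^c)^{1/a}$, and let $1\le U\le N^a$. Let $L=L(X,Y,U)$ be the number of \emph{distinct} values of $\lambda_\n$ among the triples with
\begin{equation}\label{box}
\n\in\cN,\qquad X\le x<2X,\qquad Y\le y<2Y,\qquad|\lambda_\n|\le1/U,
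\end{equation}
and put
$$W=UL\,(NXY)^{-1/2},\qquad D=N^a/U.$$
These triples satisfy $n\asymp N$ and $0<|n^a-x^by^c|\ll D$. Trivially $L\ll XY\le N^{a/c}$.

\begin{lem}\label{dyadic}
One has $J_2(T)\ll T^\eps\max W$, the maximum being over $N\ll Q$ and $U\le T$.
\end{lem}
\begin{proof}
Since $Z(0)$ is finite, $J_2(T)\ll\sum P_\n^{-1/2}\min(T,|\lambda_\n|^{-1})$, summed over reduced $\n\in\cN$ with $n\le Q$. Split $x$ and $y$ dyadically, and choose a power of two with $U\le\min(T,|\lambda_\n|^{-1},N^a)<2U$. As $|\lambda_\n|\gg N^{-a}$, we have $\min(T,|\lambda_\n|^{-1})\asymp U$. Each range contains $O(T^\eps L)$ reduced triples, and the lemma follows.
\end{proof}

In estimating $L$ we may take $N$ to be large. We write
$$X=N^\xi,\qquad Y=N^\eta,\qquad U=N^u,\qquad D=N^d,$$
so that $u+d=a$ and $\xi+\eta\le a/(a+1)$. The next two sections use only $b,c>a$ and $(a,b,c)=1$, so their results remain valid when $(b,X)$ and $(c,Y)$ are interchanged.

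\section{An interpolation determinant with derivatives}\label{det}
\begin{prop}\label{pdet}
Suppose that $u\ge1$.
\begin{enumerate}
\item[(i)] If $0<\gamma\le1$ and $u\gamma^2\ge(1+\gamma/2)^3$, then $L\ll N^\eps(XY)^\gamma$.
\item[(ii)] One has $L\ll N^\eps XY^{1/(u-\eta)}$.
\item[(iii)] If $a\nmid c$ and $u\ge1+2\eta$, then $L\ll N^\eps XY^{1/(u-\eta/(1+\eta))}$.
\end{enumerate}
\end{prop}
\begin{proof}
Fix a small $\eps$. In case (i) we work in dimension $m=3$. There $\xi,\eta$ serve only as upper bounds for the sizes of $x,y$, and we increase both by $\eps$, so that $\xi,\eta\ge\eps$ and $\xi+\eta\le1-\eps$. In cases (ii) and (iii) we fix $x$ and work with $(y,n)$ in dimension $m=2$. We may then assume that $\eta\ge\eps$. In the three cases put respectively
$$\kappa=\frac{\gamma(\xi+\eta)}2,\qquad\kappa=\frac\eta{u-\eta}+\eps,\qquad\kappa=\frac\eta{u-\eta/(1+\eta)}+\eps.$$
Cover the range by $O(N^{(m-1)\kappa})$ boxes in which $\log x$ and $\log y$ vary by at most $N^{-\kappa}$. It suffices to show that each box gives $O(1)$ values of $\lambda_\n$. Suppose then that $S$ is a sufficiently large set of points (\ref{box}) in one box, with distinct values of $\lambda_\n$.

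\emph{A zero estimate.} Let $B$ be a constant, to be fixed later. The polynomials of degree at most $B$ vanishing on $S$ define an algebraic subset of $\mathbb C^m$, which by B\'ezout's theorem has $O_B(1)$ irreducible components. One of them, $\cC$ say, contains as many points of $S$ as we please. Thus $\mu=x^by^c/n^a$ is not constant on $\cC$, and neither is at least one of $x,y$.

The commuting derivations
$$\partial_1=ax\frac\partial{\partial x}+bn\frac\partial{\partial n},\qquad\partial_2=ay\frac\partial{\partial y}+cn\frac\partial{\partial n}$$
annihilate $\mu$ and multiply each monomial by an integer. When $m=2$ we use only $\partial_2$. Say that a polynomial $F$ of degree at most $B$ has \emph{order at least $t$} if $\partial^\alpha F$ vanishes on $S$ for all multi-indices with $|\alpha|<t$. These derivatives then vanish on $\cC$.

Through a generic point of $\cC$ there is a holomorphic arc in $\cC$ along which $\mu$ has non-zero derivative. The parameter of this arc and the flows of the $\partial_i$ form local coordinates, in which $F$ visibly vanishes to order $t$ along the arc. Consequently \emph{all} partial derivatives of $F$ of order less than $t$ vanish on $\cC$.

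We now choose a monomial ordering, and a function $\nu\ge0$ on monomials $x^iy^jn^k$ (with $i=0$ if $m=2$), such that
\begin{equation}\label{lead}
\text{if $F\ne0$ has order at least $t$, then its leading monomial has $\nu\ge t$.}
\end{equation}
In case (i) we may suppose by symmetry that $x$ is not constant on $\cC$. Use the lexicographic ordering with $n>y>x$. If $F$ has leading monomial $x^iy^jn^k$, then $\partial^{j+k}F/\partial y^j\partial n^k$ is a non-zero polynomial in $x$ alone, and so does not vanish on $\cC$. Hence $\nu=j+k$ is admissible. In case (ii), $y$ is not constant on $\cC$, and the same argument allows $\nu=k$.

In case (iii) we can take $\nu=0$ if $\cC=\mathbb C^2$. Otherwise $\cC$ is an irreducible curve $F_0=0$, and $F_0^t$ divides $F$. Let $y^{j_0}n^{k_0}$ be the leading monomial of $F_0$ in the ordering above, so that $k_0\ge1$. If $k_0\ge2$ take $\nu=k/2$. If $k_0=1$ and $j_0\ge1$ take $\nu=\min(j,k)$.

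In the remaining case $\cC$ is the graph $n=f(y)$ of a polynomial of some degree $g$. Suppose that $(g+1)\eta\le u$. Choose $g+2$ points of $S\cap\cC$ whose $y$-coordinates differ pairwise by at least a large constant $h$. Consider the divided difference of $x^{b/a}y^{c/a}-f(y)$ at these points. It is $\gg NY^{-g-1}\ge N/U$ in modulus, because $a\nmid c$. It is also $O(NU^{-1}h^{-g-1})$, which is a contradiction. Thus $g>u/\eta-1\ge1+1/\eta$, and in the lexicographic ordering with $y>n$ we may take $\nu=j\eta/(1+\eta)$.

\emph{The determinant.} Put
$$\phi=\xi i+\eta j+k+\kappa\nu,\qquad\phi_0(\boldsymbol e)=\kappa(e_1+\dots+e_{m-1})+ue_m.$$
For a function on $\mathbb Z_{\ge0}^m$, let $\Sigma_E$ denote the sum of its $E$ smallest values, with multiplicity. Let $V$ be spanned by $E$ monomials with the smallest values of $\phi$. Whichever $\nu$ occurs, their degrees are bounded in terms of $E$ and $\eps$, and this fixes $B$.

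Let $V_t\subset V$ consist of the polynomials of order at least $t$. By (\ref{lead}), $\dim V_t$ is at most the number of our monomials with $\nu\ge t$. In particular $V_t=0$ for large $t$. Select a basis of the dual of $V$ from the functionals $F\mapsto\partial^\alpha F(\n)$ with $\n\in S$, greedily in order of increasing $|\alpha|$. Exactly $\dim V_t$ of those selected have $|\alpha|\ge t$. The sum of their orders $|\alpha|$ is therefore at most the sum of $\nu$ over our monomials. Applying these functionals to the monomials gives an $E\times E$ matrix whose determinant $\Delta$ is a non-zero integer.

Let $(x_0,y_0)$ be a point of the box and $n_0=x_0^{b/a}y_0^{c/a}$. Introduce coordinates by
$$x=x_0e^{z_1},\qquad y=y_0e^{z_2},\qquad n=n_0e^{(bz_1+cz_2-\lambda)/a},$$
omitting $z_1$ if $m=2$. Then $\partial_i=a\,\partial/\partial z_i$, and on $S$ we have $|z_i|\le N^{-\kappa}$ and $|\lambda|\le N^{-u}$.

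Each of our monomials is a constant of size $O(N^{\xi i+\eta j+k})$ times the exponential of a linear form with bounded coefficients. Expand it as a power series in the $z_i$ and $\lambda$. The coefficient of the term with exponent vector $\boldsymbol e$ is $O(N^{\xi i+\eta j+k}A^{|\boldsymbol e|}/\boldsymbol e!)$, where $A=O_E(1)$. A functional of order $|\alpha|$ takes a value $O(A^{|\boldsymbol e|}N^{\kappa|\alpha|-\phi_0(\boldsymbol e)})$ on the corresponding power product. The Cauchy--Binet formula expresses $\Delta$ as a sum over sets of $E$ distinct vectors $\boldsymbol e$, and so
\begin{equation}\label{Delta}
1\le|\Delta|\ll_EN^{\Sigma_E(\phi)-\Sigma_E(\phi_0)}.
\end{equation}

\emph{Comparison of volumes.} The functions $\phi$ and $\phi_0$ are homogeneous of degree one, uniformly Lipschitz, and uniformly comparable to a norm on $\mathbb R_{\ge0}^m$. Counting lattice points gives, uniformly as $E\to\infty$,
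$$\Sigma_E(\phi)\sim\frac m{m+1}\vol\{\phi\le1\}^{-1/m}E^{1+1/m},$$
and likewise for $\phi_0$. Put $v=(m!\vol\{\phi\le1\})^{-1}$. The corresponding quantity for $\phi_0$ is $\kappa^{m-1}u$. Hence (\ref{Delta}) is false for a suitable constant $E$ and large $N$, provided that $v\le(1-\delta)\kappa^{m-1}u$ for some fixed $\delta>0$.

In case (i),
$$v=\xi(\eta+\kappa)(1+\kappa)\le\tfrac14(\xi+\eta+\kappa)^2(1+\kappa)\le\kappa^2u\,\frac{1+\kappa}{1+\gamma/2}.$$
This suffices, since $\kappa\le(1-\eps)\gamma/2$ and $\gamma\ge a^{-1/2}$. In case (ii), $v=\eta(1+\kappa)$. In case (iii), the choices $\nu=\min(j,k)$ and $\nu=j\eta/(1+\eta)$ both give $v=\eta(1+\kappa/(1+\eta))$, and the other two choices give no more, as $\eta<1$. In both of these cases $\kappa u-v\ge\eps(u-\eta)\gg1$, which completes the proof.
\end{proof}

\section{Solutions with a fixed difference}\label{ideals}
Let $p$ be the least prime factor of $a$. For $0<|k|\ll D$, let $R(k)$ count the triples (\ref{box}) with $n^a-x^by^c=k$. Write $h_c(k)$ for the order of the $c$-torsion subgroup of the class group of $\mathbb Q(\sqrt k)$.

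\begin{prop}\label{pfix}
Suppose that $D\le XY$. Then $R(k)\ll N^\eps(X+D^{p-1})$. If $p=2$, one also has $R(k)\ll N^\eps(X+D^{1/2})$ and $R(k)\ll N^\eps Xh_c(k)$.
\end{prop}

Put $m=n^{a/p}$ and $N_1=N^{a/p}$, so that $m^p-k=x^by^c$ and $m\asymp N_1$. The hypothesis gives $D\le N_1$, and $D\le N_1^{2/3}$ if $p=2$. Let $\cA=\mathbb Q[t]/(t^p-k)$, and let $\vartheta$ be the class of $t$. Ideals and ideal classes refer to the maximal order of $\cA$, and $h$ is its class number. If $k$ is a $p$-th power, then $\cA$ is the product of $\mathbb Q$ and the $p$-th cyclotomic field. Otherwise $\cA$ is a field whose discriminant has modulus $\Delta\ll D^{p-1}$.

\begin{lem}\label{gap}
Let $e\ge2$ be fixed, with $e\ge3$ if $p=2$. Given an integral ideal $\fr a$ and an ideal class, there are $O(1)$ integers $m\asymp N_1$ such that $(m-\vartheta)=\fr a\fr z^e$ for an integral ideal $\fr z$ of that class.
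\end{lem}
\begin{proof}
There are $O(1)$ units modulo $e$-th powers. We may therefore assume that $m-\vartheta=\gamma\beta^e$, with $\gamma\in\cA^\times$ fixed and $\beta\in\cA^\times$. For each homomorphism $\iota:\cA\to\mathbb C$, the number $\iota(\beta)$ is the principal value of $(m-\iota\vartheta)^{1/e}$ times one of $e$ constants. We may assume that these constants do not depend on $m$. For two solutions $m_1\ne m_2$, the element $\tau=\beta_1/\beta_2$ then satisfies
$$(\tau)=\fr z_1\fr z_2^{-1},\qquad\iota(\tau)=f(\iota\vartheta),\qquad f(t)=\Big(\frac{m_1-t}{m_2-t}\Big)^{1/e}.$$
It is enough to show that $|m_1-m_2|\gg N_1$.

If $p=2$, then $\tau\Nm\fr z_2$ is integral. Its two images are distinct, since $f^e$ is injective, and so differ by at least $1$ in modulus. Now $\Nm\fr z_2\ll N_1^{2/3}$, and $f'(t)\ll|m_1-m_2|N_1^{-2}$ for $|t|^2\le|k|$. Therefore
$$1\ll N_1^{2/3}D^{1/2}|m_1-m_2|N_1^{-2}\le|m_1-m_2|/N_1.$$

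If $p\ge3$, we use instead that $(m_2-\vartheta)\tau$ is integral. The function $g(t)=(m_2-t)f(t)=\sum_jg_jt^j$ satisfies
$$g''(t)=-\frac{e-1}{e^2}(m_1-m_2)^2(m_1-t)^{1/e-2}(m_2-t)^{-1-1/e}.$$
Thus $|g_2|\asymp(m_1-m_2)^2N_1^{-3}$, and $g_{2+j}\ll|g_2|(A/N_1)^j$ for a constant $A$. The trace of $\vartheta^{p-2}(m_2-\vartheta)\tau$ is the integer
$$p\sum_{l\ge0}g_{2+pl}\,k^{l+1}=pkg_2\big(1+O(DN_1^{-p})\big),$$
which is not zero. Hence $(m_1-m_2)^2\gg N_1^3/D\ge N_1^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pfix}]
Each $m$ arises from $O(N^\eps)$ triples, so we count values of $m$. Let $q\nmid pk$ be a prime dividing $m^p-k$. Then $\mathbb Z[\vartheta]$ is maximal at $q$, and $\mathbb Z[\vartheta]/(m-\vartheta)\cong\mathbb Z/(m^p-k)$. So exactly one prime ideal over $q$ divides $m-\vartheta$, and it has norm $q$. It follows that
$$(m-\vartheta)=\fr d\,\fr x^b\fr y^c,\qquad\Nm\fr x\mid x,\qquad\Nm\fr y\mid y,$$
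where $\Nm\fr d$ is composed of primes dividing $pk$, and no rational prime divides $\fr x$. There are $O(N^\eps)$ choices for $\fr d$, and we fix one.

By Lemma \ref{gap} with $e=c$, the ideal $\fr x$ and the class of $\fr y$ determine $O(1)$ values of $m$. There are $O(X^{1+\eps})$ choices for $\fr x$, and each determines the class of $\fr y$ up to $c$-torsion. This proves the last bound. It also proves the others if $\cA$ is not a field, as then $h\ll1$.

Now let $\cA$ be a field, with regulator $\mathcal R$. We use Landau's bound $h\mathcal R\ll\Delta^{1/2+\eps}$, and $\mathcal R\gg1$. Suppose first that $e=(b,c)>1$. Then $p\nmid e$, and Lemma \ref{gap} applies with $\fr a=\fr d$. It leaves $O(h)$ values of $m$, which is acceptable.

If $(b,c)=1$, the condition that $\fr d\fr x^b\fr y^c$ be principal leaves exactly $h$ possibilities for the pair of classes of $\fr x$ and $\fr y$. It therefore suffices to show that the number of $\fr x$ in a given class is
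\begin{equation}\label{class}
O\big(\mathcal R(X+\Delta)\Delta^{-1/2}\big),\quad\text{and is}\quad O\big(\mathcal R(1+X\Delta^{-1/2})\big)\text{ if }p=2.
\end{equation}
Fix an integral ideal $\fr b$ in the inverse class, and write $\fr x\fr b=(\alpha)$ with $\alpha\in\fr b$. The logarithmic unit lattice has minimum $\gg1$, so its quotient torus is covered by $O(\mathcal R)$ balls of bounded radius. We can thus choose $\alpha$ in one of $O(\mathcal R)$ symmetric convex bodies $\{|\iota\alpha|\le A_\iota\text{ for all }\iota\}$ with $\prod_\iota A_\iota\asymp X\Nm\fr b$.

The volume of such a body, divided by the covolume of $\fr b$, is $\asymp X\Delta^{-1/2}$. If $p=2$, then $\alpha$ is a primitive vector of a plane lattice, and there are $O(1+X\Delta^{-1/2})$ of these in each body. For the first bound in (\ref{class}) we may enlarge $X$ so that $X\ge\Delta$. Non-zero elements of the trace dual of $\fr b$ have norm at least $(\Delta\Nm\fr b)^{-1}$ in modulus. The first minimum of the dual lattice with respect to the polar body is therefore $\gg1$. By Mahler's transference theorem \cite[Chapter VIII]{Cas}, all successive minima of $\fr b$ are $O(1)$, and the body contains $O(X\Delta^{-1/2})$ lattice points.
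\end{proof}

\section{The off-diagonal contribution}\label{off}
\begin{lem}\label{all}
One has $L\ll N^\eps D(XY)^{1/2}$.
\end{lem}
\begin{proof}
We may assume that $X\le Y$ and $D\le(XY)^{1/2}$. If $D^{p-1}\le(XY)^{1/2}$, we sum Proposition \ref{pfix} over $k$. Otherwise $a\ge p\ge3$, and $z=(\xi+\eta)/2$ satisfies $z\le1/2$ and $d\le z\le(a-1)d$.

Put $v=d+(\eta-\xi)/2$, so that $v\le\eta<1$ and $u-\eta=a-z-v$. By Proposition \ref{pdet}(ii), it suffices to show that $v(a-z-v)\ge\eta$. If $v\le1/2$, the left side is at least $(a-1)v\ge z+(\eta-\xi)/2=\eta$. If $v>1/2$, it is at least $v(5/2-v)\ge1$.
\end{proof}

\begin{lem}\label{two}
If $a=2$ and $bc$ is even, then $L\ll N^\eps(XYD)^{1/2}$.
\end{lem}
\begin{proof}
We may assume that $D\le XY$, and relabel so that $b\ge4$ is even and $c\ge3$ is odd. For fixed $y$, distinct values of $\lambda_\n$ give distinct fractions $n/x^{b/2}$, whose logarithms differ by $\gg(NX^{b/2})^{-1}$. Hence
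$$L\ll Y(1+NX^{b/2}/U)=Y(1+DY^{-c/2})\le Y+D,$$
which suffices if $Y\le XD$.

Suppose that $Y>XD$, so that $XD\le(XYD)^{1/2}$. If $c=3$, we combine Proposition \ref{pfix} with the bound $\sum_{0<|k|\ll D}h_3(k)\ll D$ of Davenport and Heilbronn \cite{DH} to obtain $L\ll N^\eps XD$. In any case Proposition \ref{pfix} gives $L\ll N^\eps(XD+D^{3/2})$, which suffices if $D^2\le XY$.

There remains the case $c\ge5$, $Y>XD$, $D^2>XY$. Write $X=Y^\alpha$, $D=XY^\beta$ and $N^2=Y^S$. Then
$$2\alpha+\beta<1<\alpha+2\beta,\qquad\alpha<1/3<\beta<1,\qquad S=b\alpha+c\ge4\alpha+5.$$
We have $\eta=2/S$ and $u=\eta(S-\alpha-\beta)$. A bound $L\ll N^\eps XY^{1/(u-\tau\eta)}$ therefore proves the lemma provided that
\begin{equation}\label{need}
S\ge(1+1/\beta)(\tau+\alpha+\beta).
\end{equation}
The right side decreases with $\beta\in(0,1)$ when $\tau+\alpha\ge1$.

Proposition \ref{pdet}(ii) allows $\tau=1$. Since $\beta>(1-\alpha)/2$, the right side of (\ref{need}) is then at most $(9-\alpha^2)/(2-2\alpha)$. This is less than $20/3$, and is at most $4\alpha+5$ if $\alpha\le1/4$.

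We may thus assume that $\alpha>1/4$ and $6<S<20/3$. Then $S\ge4+2(\alpha+\beta)$, which says that $u\ge1+2\eta$. As $1/(1+\eta)=S/(S+2)<10/13$, Proposition \ref{pdet}(iii) allows $\tau=10/13$. The right side of (\ref{need}) is now at most $4(10/13+\alpha+1/3)<4\alpha+5$.
\end{proof}

\begin{lem}\label{large}
If $3\le u\le8$, then $W\ll U^{15/16+\eps}$. If $u\ge8$, then $W\ll UN^{-1/2+\eps}$ and $W\ll U^{1-\Theta/2+\eps}$. Moreover, $\Theta\le1/8$ when $a\ge8$.
\end{lem}
\begin{proof}
For $3\le u\le16/3$ we may suppose that $X\le Y$, so that $X\le N^{1/2}$. Proposition \ref{pdet}(ii) gives $L(XY)^{-1/2}\ll N^\eps X^{1/(u-1)}$, and hence $W\ll UN^{\eps-(u-2)/(2u-2)}$. This suffices, as $(u-2)/(u-1)\ge u/8$ in this range.

For $16/3\le u\le8$ take $\gamma=1-u/16\in[1/2,2/3]$. The function $16(1-\gamma)\gamma^2-(1+\gamma/2)^3$ is concave on this interval and non-negative at its ends. So Proposition \ref{pdet}(i) applies, and gives $W\ll UN^{\gamma-1+\eps}=U^{15/16}N^\eps$.

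For $u\ge8$ take $\gamma=\sqrt{2/u}\le1/2$, which is admissible since $(5/4)^3<2$. We obtain $W\ll UN^{-1/2+\eps}(XY)^{\gamma-1/2}$. Since $XY\ge N^{a/b}$, it follows that $W\ll U^{1-f(1/u)/2+\eps}$, where
$$f(t)=t+\frac ab\,t\big(1-\sqrt{8t}\big).$$
On $(0,1/8]$ one has $f'\ge1/2$. Thus $\Theta=f(1/a)\le f(1/u)\le f(1/8)=1/8$.
\end{proof}

\begin{prop}\label{poff}
For each $\omega$ in Theorems \ref{main} and \ref{cond}, and under the hypotheses stated there, $M(T)=J_1(T)+O(T^{1/2+\eps}+T^{\omega+\eps})$.
\end{prop}
\begin{proof}
In every case $\theta(1/2+a/2c)\le\omega$. By Lemmas \ref{reduce} and \ref{dyadic}, it is enough to show that $W\ll T^{\omega+\eps}$ for $N\ll Q$ and $U\le T$.

Lemma \ref{all} gives $W\ll N^{a-1/2+\eps}$, which is case (i). Lemma \ref{two} gives $W\ll N^\eps(UN)^{1/2}$, which is case (iii). In case (ii), Lemma \ref{large} deals with $u\ge3$. For $u<3$ the trivial bound gives $W\ll U\ll T^{3/4}$ if $\theta\le1/4$, and $W\ll UN^{-1/4}\le T^{11/12}$ if $c\ge2a$.

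Finally, Conjecture \ref{conj} shows that $L=0$ unless $U\ll(NXY)^{1+\eps}$. The trivial bound then gives
$$W\ll T^\eps\min(T,N^{1+a/c})\,N^{-1/2+a/2c}.$$
The right side increases up to $N=T^{c/(a+c)}$ and decreases afterwards, so it is $O(T^{\omega+\eps})$.
\end{proof}

\section{The diagonal contribution}\label{diag}
Recall (\ref{Z}), and define the polynomial $H$ by
\begin{equation}\label{H}
T^{-\theta/2}H(\log T)=\operatorname*{Res}_{w=-1/2}\frac{Z(w)Q^w}{w(1+\theta w)}.
\end{equation}
The necessary continuation of $Z$, and the degree of $H$, are obtained in the next proof.

\begin{prop}\label{pdiag}
One has $J_1(T)=\cM(T)+O(TQ^{-1/2-\varrho+\eps})$. If $a\ge3$ divides $b$ or $c$, then $J_1(T)-\cM(T)=\Omega(TQ^{-1/2-\varrho-\eps})$.
\end{prop}
\begin{proof}
Since $T-t_n=T(1-(n/Q)^{1/\theta})$, Mellin inversion gives
\begin{equation}\label{mellin}
\frac{J_1(T)}T=\frac1{2\pi i}\int_{(1)}\frac{Z(w)Q^w}{w(1+\theta w)}\,dw.
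\end{equation}
Write $v=w+1/2$. If $a\mid r$, put $\ell=r/a$. Then $(a,s)=1$, and
$$Z(w)=\zeta(1/2+\ell v)\,\zeta(a/2+sv).$$
This has a simple pole at $v=a/2r$. At $v=0$ it has a simple pole if $a=2$, and is regular otherwise.

If $a$ divides neither $b$ nor $c$, then (\ref{Z}) has no terms with $j+k=1$, and
$$Z(w)=Z_0(w)\prod_{\substack{j+k=2\\a\mid bj+ck}}\zeta\big(1+v(bj+ck)/a\big).$$
Here $Z_0$ is an Euler product that converges absolutely for $\Re v\ge-\delta$, with $\delta>0$ small, and is positive at $v=0$. There are three zeta factors if $a=2$, and at most one if $a\ge3$. This gives the description of $H$ in the introduction.

Move the contour in (\ref{mellin}) to $\Re v=-\delta$. For small $\delta$ the convexity bound gives $Z(w)\ll|w|^{1/2}$ away from the poles. The residues sum to $\cM(T)/T$, and the new integral is $O(Q^{-1/2-\delta})$. This proves the proposition except when $a\ge3$ and $a\mid r$, as we now assume.

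In this case
$$\frac{J_1(T)}T=\sum_{f\ge1}f^{-(a+s)/2}S\big((Q/f^s)^{1/\ell}\big),\qquad S(V)=\sum_{g\le V}g^{-(\ell+1)/2}\big(1-(g/V)^{\ell/\theta}\big).$$
The last summand vanishes at $g=V$. So for $V\ge1$ the Euler--Maclaurin formula gives
$$S(V)=\zeta\Big(\frac{\ell+1}2\Big)-\frac{4\ell\,V^{-(\ell-1)/2}}{(\ell-1)(2\ell-\theta\ell+\theta)}+O\big(V^{-(\ell+3)/2}+V^{-\ell/\theta}\big).$$
As $\varrho\le3/2\ell$ and $\varrho<1/2$, the error is $O(V^{-\ell(1/2+\varrho-\eps)})$. In this form the estimate is also trivially true for $0<V<1$. On summing over $f$, the main terms give $\cM(T)/T$. The error gives $O(Q^{-1/2-\varrho+\eps})$, because $\sum_ff^{-a/2+s(\varrho-\eps)}$ converges.

For the lower bound, suppose first that $\varrho=(a-2)/2s$. Then $-1\le1/2-\ell\varrho<1/2$, so $\zeta(1/2-\ell\varrho)\ne0$ and $Z$ has a pole at $w=-1/2-\varrho$. But $Z(w)/(w(1+\theta w))$ is the Mellin transform in $Q$ of $J_1(T)/T$. An error $O(TQ^{-1/2-\varrho-\eps})$ would make it regular at that point.

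Suppose instead that $\varrho=3/2\ell$. The function $J_1$ is convex, and its derivative jumps by at least $Q^{-1/2-1/2\ell}$ at each $T$ for which $Q$ is the $\ell$-th power of an integer. At such a point, the central second difference of $J_1$ with step $h=\delta TQ^{-1/\ell}$ is at least $hQ^{-1/2-1/2\ell}$. That of $\cM$ is $O(\delta hQ^{-1/2-1/2\ell})$. Taking $\delta$ small, we find that $J_1-\cM=\Omega(TQ^{-1/2-3/2\ell})$.
\end{proof}

\emph{Proof of Theorems \ref{main}, \ref{cond} and \ref{sharp}.} Combine Propositions \ref{poff} and \ref{pdiag}. For the last assertion of Theorem \ref{main}, use part (i) if $a<8$, and part (ii) together with $\Theta\le1/8$ if $a\ge8$. \qed

\section{From moments to Diophantine inequalities}\label{converse}
We now prove Theorem \ref{conv}. Its hypotheses imply that $Q^{1/2+a/2c}\ll T^{1-\psi/2}$. Lemma \ref{reduce} and Proposition \ref{pdiag} therefore give $J_2(T)\ll T^{1-\psi/2+\eps}$. Averaging, we obtain
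$$\sum_{\substack{\n\in\cN\\t_n\le T}}P_\n^{-1/2}\int_{t_n}^T\Big(1-\frac tT\Big)e^{i\lambda_\n t}\,dt=\frac1T\int_0^TJ_2(t)\,dt\ll T^{1-\psi/2+\eps}.$$
Extending an integral on the left to $[0,T]$ changes it by $O(\min(t_n,|\lambda_\n|^{-1}))$. The extended integral has real part $(1-\cos\lambda_\n T)/(\lambda_\n^2T)$. This is non-negative, and is $\gg T$ when $|\lambda_\n|\le1/T$. Thus, on putting
$$\Xi(T)=T\sum_{\substack{\n\in\cN,\ t_n\le T\\|\lambda_\n|\le1/T}}P_\n^{-1/2},\qquad B(T)=\sum_{\substack{\n\in\cN\\t_n\le T}}P_\n^{-1/2}\min(t_n,|\lambda_\n|^{-1}),$$
we have
\begin{equation}\label{fejer}
\Xi(T)\ll T^{1-\psi/2+\eps}+B(T).
\end{equation}

We claim that $\Xi(T)\ll T^{1-\psi/2+\eps}$. Since $t_nn^{-1/2}\le TQ^{-1/2}$, the bound (\ref{elem}) gives $B(T)\ll TQ^{-1/2+a/2c+\eps}$. This proves the claim when $\psi\le\theta(1-a/c)$.

Suppose instead that $\theta\le1/4$ and $\psi\le1/8$. Write $V_\n=\min(T,|\lambda_\n|^{-1})$, and note that
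$$\min(t_n,V_\n)\le V_\n\min\big(1,(t_n/V_\n)^{\theta/8}\big).$$
Multiplying $\n$ by a diagonal triple with first coordinate $n'$ increases the right side by a factor of at most $(n')^{1/8}$. Since $Z(-1/8)$ is finite,
$$B(T)\ll\sum_{\substack{\n\in\cN\text{ reduced}\\t_n\le T}}P_\n^{-1/2}V_\n\min\big(1,(t_n/V_\n)^{\theta/8}\big).$$

Fix a small $\beta>0$, and attach $X,Y$ and $U\asymp V_\n$ to each triple as in Lemma \ref{dyadic}. For given $U$, the triples with $t_n\le U^{1-\beta}$ contribute $O(U^{-\beta\theta/8}\Xi(U))$. The others have $U^{\theta(1-\beta)}\ll N\ll T^{1/4}$. By Lemma \ref{large}, or by the trivial bound if $u<3$, their ranges satisfy
$$W\ll T^\eps\big(T^{15/16}+UN^{-1/2}\big)\ll T^{1-\psi/2+\beta/2+\eps}.$$
So (\ref{fejer}) gives
$$\Xi(T)\ll T^{1-\psi/2+\beta}+\sum_{U=2^j\le T}U^{-\beta\theta/8}\,\Xi(U).$$
We have $\Xi(T)\ll T$, because $P_\n\asymp x^{1+b/a}y^{1+c/a}$ on $\cN$. Finitely many iterations now yield $\Xi(T)\ll T^{1-\psi/2+\beta}$, and the claim follows.

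Finally, take any triple with $\lambda_\n\ne0$. We show that $|\lambda_\n|\gg P_\n^{-1/\psi-\eps}$. This is trivial unless $\n\in\cN$, and in that case we put $T=|\lambda_\n|^{-1}$. If $t_n>T$, then $P_\n\ge n\gg T^\theta\ge T^\psi$. If $t_n\le T$, then $TP_\n^{-1/2}\le\Xi(T)$, and the claim gives $P_\n\gg T^{\psi-\eps}$. Since $|n^a-x^by^c|\gg n^a\min(1,|\lambda_\n|)$, Theorem \ref{conv} follows. \qed

\end{document}
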